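\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Euler equations in Triebel-Lizorkin spaces]{A short proof of the
well-posedness of the Euler equations in the Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo and Li that the Euler equations are
locally well-posed, in the sense of Hadamard, in the subcritical spaces
$F^s_{p,q}$ and in the critical spaces $F^{d+1}_{1,q}$. It is based on one
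pointwise inequality, which treats convection and pressure together and replaces
the paraproduct estimates and the Bona-Smith method.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We consider the Cauchy problem for an incompressible inviscid fluid in $\R^d$,
$d\geq 2$,
\begin{equation}\label{euler}
\partial_t u+u\cdot\nabla u+\nabla\pi=0,\qquad \Div u=0,\qquad u(0)=u_0,
\end{equation}
with velocity $u$, pressure $\pi$ and divergence free initial velocity $u_0$.

The local theory in Sobolev spaces is classical, see Kato \cite{Ka72} and Kato
and Ponce \cite{KaPo88}. Borderline Besov spaces were treated by Vishik
\cite{Vi99} and by Pak and Park \cite{PaPa04}. In the Triebel-Lizorkin spaces,
existence and uniqueness go back to Chae \cite{Ch02,Ch03} and to Chen, Miao and
Zhang \cite{ChMiZh10}. Guo and Li \cite{GuLi21} supplied the estimates needed at
the endpoint $p=1$ and proved continuous dependence by the method of Bona and
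Smith \cite{BoSm75}. Recently Zhang and Yan \cite{ZhYa26a,ZhYa26b} developed a
theory of linear transport equations in these spaces, and in \cite{ZhYa26a} they
deduced well-posedness for ideal MHD, hence for \eqref{euler}. The proofs in
\cite{GuLi21,ZhYa26a} use Bony's decomposition to establish product and
commutator estimates, and the pressure has to be estimated in addition. In
\cite{GuLi21}, continuity in $F^s_{p,q}$ also requires bounds in $F^{s-1}_{p,q}$
and $F^{s+1}_{p,q}$.

Our aim is to prove the main theorem of \cite{GuLi21} without these tools.

\begin{thm}\label{main}
Let $d\geq2$, $1\leq p,q<\infty$, and suppose that
\begin{equation}\label{range}
s>1+\frac dp\qquad\text{or}\qquad p=1,\ s=d+1.
\end{equation}
For $R>0$ let $D(R)$ be the set of divergence free $u_0$ with
$\|u_0\|_{F^s_{p,q}}\leq R$. There is $c=c(s,p,q,d)>0$ such that, with $T=c/R$,
every $u_0\in D(R)$ gives rise to a unique solution $u\in C([0,T];F^s_{p,q})$ of
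\eqref{euler}. Furthermore:
\begin{itemize}
\item[(1)] (Boundedness) $\|u\|_{L^\infty_TF^s_{p,q}}\leq2\|u_0\|_{F^s_{p,q}}$.
\item[(2)] (Continuous dependence) The map $u_0\mapsto u$ is continuous from
$D(R)\subset F^s_{p,q}$ to $C([0,T];F^s_{p,q})$.
\end{itemize}
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{GuLi21} together with the case $p>1$, $q=1$, which is
covered by \cite{ZhYa26a}. Only the proof is claimed to be new. Apart from
textbook facts, it uses one outside result, the maximal inequality of Fefferman
and Stein.
\end{rem}

The proof rests on Proposition \ref{key}, a pointwise bound for the difference
of the nonlinear terms of two divergence free fields $u$ and $v$ at frequency
$2^j$. We use it twice. When $v$ is a second solution, it gives stability in
$L^p$. When $v$ is the low frequency part of $u$, which contributes nothing at
frequency $2^j$, it gives a commutator estimate that includes the pressure and
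is linear in the frequencies $\gtrsim 2^j$ of $u$. This second bound controls the
high frequency tails of the solution as well as its norm. Stability in $L^p$ and
uniformly small tails then imply convergence in $F^s_{p,q}$.

Several ingredients are borrowed. Integration of the dyadic blocks along
particle trajectories comes from \cite{Ch02,ChMiZh10}. Writing a commutator as a
kernel acting on increments is standard, see for instance \cite{CoETi94,Is13}.
Lemma \ref{peetre} is a form of Peetre's inequality \cite{Pe75} and plays the
role of \cite[Proposition 2.6]{GuLi21}; we prove it by the absorption argument
of \cite{StTo89,Ry99}. The stability argument is of Yudovich type, compare
\cite{Vi99}. Our tail bound is a rudimentary version of the frequency envelope
method, for which see \cite{Ta01,ABITZ24}. A commutator estimate for tails is
also used in \cite{ZhYa26a}, to obtain continuity in time.

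We now fix the notation. Constants $C$ depend only on $s,p,q,d$ and the cutoff
$\varphi$ below, unless a subscript indicates otherwise. We write $\|\cdot\|_p$
for the $L^p$ norm, $\|f\|_{\Lip}=\|f\|_\infty+\|\nabla f\|_\infty$ and
$H^\infty=\bigcap_mH^m$. The spectrum of $f$ is the support of $\hat f$. The
Leray projector $\PP$ has symbol $I-\xi\otimes\xi/|\xi|^2$. The index $l$ is
summed from $1$ to $d$ when repeated, and $\Div(u\otimes u)=\partial_l(u^lu)$.

Let $\varphi\in C^\infty(\R^d)$ be real and radial, equal to $1$ for
$|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Put $S_j=\varphi(2^{-j}D)$ for
$j\in\Z$, and
\[
\Delta_j=S_j-S_{j-1}\ \ (j\geq1),\qquad \Delta_0=S_0,\qquad \Delta_j=0\ \ (j<0).
\]
For $j\geq1$ the spectrum of $\Delta_jf$ lies in
$\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$. For $N\in\Z$ define the tail
\[
\tau_N(f)=\Big\|\Big(\sum_{j\geq N}2^{jsq}|\Delta_jf|^q\Big)^{1/q}\Big\|_p .
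\]
Then $F=F^s_{p,q}$ is the Banach space of tempered distributions with finite
norm $\|f\|_F=\tau_0(f)$. Other dyadic partitions give equivalent norms
\cite{Tr83}, so they affect only the constants in Theorem \ref{main}. The
seminorms $\tau_N$ decrease with $N$ and equal $\|\cdot\|_F$ for $N\leq0$. Since
$p,q<\infty$, dominated convergence gives $\tau_N(f)\to0$ as $N\to\infty$ for
every $f\in F$. Directly from the definition,
\begin{equation}\label{basic}
\|\Delta_jf\|_p\leq2^{-js}\|f\|_F,\qquad
\|f\|_F\leq C2^{Ns}\|f\|_p+\tau_N(f).
\end{equation}
Finally, we shall use the weights
\[
\rho_j(z)=2^{jd}(1+2^j|z|)^{-d-1},\qquad j\geq0,
\]
whose $L^1$ norm is finite and independent of $j$.

Section \ref{aux} contains the estimates and Section \ref{proof} the proof of
Theorem \ref{main}. For completeness, the appendix recalls the classical
construction of smooth solutions.

\section{Auxiliary results}\label{aux}

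Throughout, $s,p,q$ are as in Theorem \ref{main}. We begin with a known
embedding (see \cite{Ja77}), which has a quick direct proof.

\begin{lem}\label{embed}
We have $\|f\|_p+\|f\|_{\Lip}\leq C\|f\|_F$, and $\sum_j\Delta_jf$ converges to
$f$ in $L^p\cap L^\infty$.
\end{lem}

\begin{proof}
By \eqref{basic} and Bernstein's inequality,
$\|\Delta_jf\|_p+\|\Delta_jf\|_\infty\leq C2^{j(d/p-s)}\|f\|_F$, which is
summable. For the gradient, let $\phi$ be the kernel of $S_1$ and
$g=\sup_j2^{js}|\Delta_jf|$, so that $\|g\|_p\leq\|f\|_F$. Since
$\Delta_jf=S_{j+1}\Delta_jf$,
\[
\sum_{j\geq0}|\nabla\Delta_jf|\leq\kappa*g,\qquad
\kappa(z)=\sum_{j\geq0}2^{j(d+1-s)}|\nabla\phi(2^jz)|.
\]
It suffices to check that $\kappa\in L^{p'}$. If $s>1+d/p$, then
$\|\kappa\|_{p'}\leq C\sum_j2^{j(1+d/p-s)}<\infty$. If $p=1$ and $s=d+1$, then
$\kappa$ is bounded, because $\phi$ is an even Schwartz function and so
$|\nabla\phi(z)|\leq C\min(|z|,|z|^{-1})$.
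\end{proof}

For $j\geq0$ let $K_{j,l}$ be the matrix valued kernel of
$\Delta_j\PP\partial_l$, and set
\[
Q_j(u)=\Delta_j\PP\Div(u\otimes u)=K_{j,l}*(u^lu).
\]

\begin{lem}\label{kernel}
We have $\|K_{j,l}\|_1\leq C2^j$ and
\begin{equation}\label{decay}
|K_{j,l}(z)|\min(1,|z|)\leq C\rho_j(z).
\end{equation}
If $w$ is a bounded divergence free field, then
\begin{equation}\label{cancel}
K_{j,l}*w=\partial_l\Delta_jw,\qquad K_{j,l}*w^l=0.
\end{equation}
\end{lem}

\begin{proof}
For $k\in\Z$ the kernel of $(S_k-S_{k-1})\PP\partial_l$ is
$2^{k(d+1)}H_l(2^kz)$, where $H_l$ is a fixed Schwartz function. This gives the
two bounds for $j\geq1$. The kernel $K_{0,l}$ is the sum of these kernels over
$k\leq0$. The sum converges in $L^1$, and
\[
|K_{0,l}(z)|\leq C\sum_{k\leq0}2^{k(d+1)}(1+2^k|z|)^{-d-2}\leq C(1+|z|)^{-d-1}.
\]
The identities \eqref{cancel} hold for each piece $S_k-S_{k-1}$ because
$\xi\cdot\hat w=0$. For $j=0$ we sum them over $k\leq0$, noting that
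$\|\nabla S_kw\|_\infty\to0$ as $k\to-\infty$.
\end{proof}

\begin{rem}\label{notion}
By Lemma \ref{kernel}, $\PP\Div$ is defined on $L^p$, block by block. For a
divergence free $u\in C([0,T];F)$, the system \eqref{euler} holds with some
distribution $\pi$ if and only if
\begin{equation}\label{proj}
u(t)=u_0-\int_0^t\PP\Div(u\otimes u)\,dt'.
\end{equation}
Indeed, \eqref{proj} says that $\partial_tu+u\cdot\nabla u$ is a particular curl
free field. Conversely, under \eqref{euler} the difference $h$ of the two sides
of \eqref{proj} is curl free and divergence free, hence a harmonic polynomial
in $x$. As $h=S_0h\in L^p$, it vanishes. From now on we work with \eqref{proj}.
\end{rem}

Here is the main estimate.

\begin{prop}\label{key}
Let $u,v$ be bounded, Lipschitz and divergence free, and let $w=u-v$. Then for
all $j\geq0$, pointwise in $\R^d$,
\begin{equation}\label{keyineq}
|Q_j(u)-Q_j(v)-u\cdot\nabla\Delta_jw|
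\leq C\big(\|u\|_{\Lip}+\|v\|_{\Lip}\big)\,\rho_j*|w|.
\end{equation}
\end{prop}

\begin{proof}
Since $u^lu-v^lv=u^lw+w^lv$, the identities \eqref{cancel} show that the
expression to be estimated, evaluated at $x$, equals
\[
\int K_{j,l}(x-y)\Big[\big(u^l(y)-u^l(x)\big)w(y)
+w^l(y)\big(v(y)-v(x)\big)\Big]\,dy.
\]
The bracket is at most
$C(\|u\|_{\Lip}+\|v\|_{\Lip})\min(1,|x-y|)\,|w(y)|$. Now apply \eqref{decay}.
\end{proof}

To take norms in \eqref{keyineq} we use the Hardy-Littlewood maximal operator
$M$. Fix
\[
r=\frac{2d}{2d+1},\qquad M_rf=\big(M|f|^r\big)^{1/r}.
\]
The Fefferman-Stein inequality \cite{FeSt71} states that
$\|(Mf_j)_j\|_{L^a\ell^b}\leq C_{a,b}\|(f_j)_j\|_{L^a\ell^b}$ for
$1<a,b<\infty$. As $r<1$, we may take $(a,b)=(p/r,q/r)$ and obtain
\begin{equation}\label{FS}
\|(M_rf_j)_j\|_{L^p\ell^q}\leq C\|(f_j)_j\|_{L^p\ell^q}.
\end{equation}

\begin{lem}\label{peetre}
Let $j\geq0$ and $k\geq j-3$. If $f$ is bounded and has spectrum in
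$\{|\xi|\leq2^{k+1}\}$, then $\rho_j*|f|\leq C2^{(k-j)/2}M_rf$.
\end{lem}

\begin{proof}
Fix $x$ and put $I=(\rho_j*|f|)(x)<\infty$. We have $f=S_{k+1}f$, and the kernel
of $S_{k+1}$ is bounded by $C2^{(k-j)d}\rho_j$ because $k\geq j-3$. Together
with $\rho_j(y-z)\leq(1+2^j|x-y|)^{d+1}\rho_j(x-z)$, this gives
\[
|f(y)|\leq C2^{(k-j)d}(1+2^j|x-y|)^{d+1}I.
\]
In the integral defining $I$, write $|f|=|f|^{1-r}|f|^r$ and use this bound on
the first factor:
\[
I\leq C\big(2^{(k-j)d}I\big)^{1-r}
\int\frac{2^{jd}|f(y)|^r}{(1+2^j|x-y|)^{(d+1)r}}\,dy.
\]
Since $(d+1)r>d$, splitting into dyadic annuli bounds the last integral by
$CM(|f|^r)(x)$. If $I\neq0$, divide by $I^{1-r}$ and note that $d(1-r)/r=1/2$.
\end{proof}

\begin{prop}\label{comm}
Let $u\in F$ be divergence free and $E_j(u)=Q_j(u)-u\cdot\nabla\Delta_ju$. Then
for all $N\geq0$,
\begin{equation}\label{commineq}
\big\|\big(2^{js}E_j(u)\big)_{j\geq N}\big\|_{L^p\ell^q}
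\leq C\|u\|_{\Lip}\,\tau_{N-3}(u).
\end{equation}
\end{prop}

\begin{proof}
Given $j$, let $v=S_{j-4}u$ if $j\geq4$ and $v=0$ otherwise. Then
$\|v\|_{\Lip}\leq C\|u\|_{\Lip}$ and $u-v=\sum_{m\geq-3}\Delta_{j+m}u$. Both $v$
and $v\otimes v$ have spectrum in $\{|\xi|\leq2^{j-2}\}$, so $\Delta_jv=0$ and
$Q_j(v)=0$. Hence the left side of \eqref{keyineq} is $|E_j(u)|$, and Lemma
\ref{peetre} yields
\[
2^{js}|E_j(u)|\leq C\|u\|_{\Lip}\sum_{m\geq-3}2^{m(1/2-s)}
M_r\big(2^{(j+m)s}\Delta_{j+m}u\big).
\]
Take the $L^p\ell^q$ norm over $j\geq N$. By \eqref{FS}, the maximal functions
in the $m$-th term contribute at most $C\tau_{N+m}(u)\leq C\tau_{N-3}(u)$. The
series in $m$ converges since $s>1/2$.
\end{proof}

\section{Proof of the main result}\label{proof}

Let $u\in C([0,T];F)$ be a solution. By Lemma \ref{embed} it is bounded and
Lipschitz in $x$, uniformly in $t$. It is also divergence free, so its flow
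$X_t$ preserves Lebesgue measure. If $f$ is $C^1$ in $(t,x)$, then
\[
f(t,X_t(x))=f(0,x)+\int_0^t(\partial_tf+u\cdot\nabla f)(t',X_{t'}(x))\,dt'.
\]
Minkowski's inequality therefore gives
\begin{equation}\label{transport}
\|f(t)\|_Y\leq\|f(0)\|_Y+\int_0^t\|(\partial_t+u\cdot\nabla)f\|_Y\,dt'
\end{equation}
for $Y=L^p$, and for $Y=L^p\ell^q$ when $f$ is a sequence of such functions.
This applies to the blocks of any solution, which are $C^1$ because
$\partial_t\Delta_ju=-Q_j(u)$.

We take $T=1/(4R\max(C_0,C_1))$, where $C_0$ and $C_1$ are the constants in
\eqref{tail} and \eqref{block} below. They depend only on $s,p,q,d$. Steps 1 and
2 are equally valid for solutions defined on a shorter interval.

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1. The norm and the tails.}
Let $u$ be a solution with $u_0\in D(R)$. Then
$(\partial_t+u\cdot\nabla)\Delta_ju=-E_j(u)$. By \eqref{transport}, Proposition
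\ref{comm} and Lemma \ref{embed},
\begin{equation}\label{tail}
\tau_N(u(t))\leq\tau_N(u_0)+C_0\int_0^t\|u\|_F\,\tau_{N-3}(u)\,dt',
\qquad N\geq0.
\end{equation}
For $N=0$ this reads $\|u(t)\|_F\leq\|u_0\|_F+C_0\int_0^t\|u\|_F^2\,dt'$, whence
\begin{equation}\label{bound}
\|u(t)\|_F\leq\frac{\|u_0\|_F}{1-C_0t\|u_0\|_F}\leq2\|u_0\|_F\leq 2R,
\qquad t\leq T.
\end{equation}
This is (1). Inserting it in \eqref{tail}, we find
\begin{equation}\label{half}
\sup_{t\leq T}\tau_N(u(t))\leq\tau_N(u_0)+\frac12\sup_{t\leq T}\tau_{N-3}(u(t)).
\end{equation}

\smallskip
{\it Step 2. Stability in $L^p$ and uniqueness.}
Let $u,v$ be solutions with data in $D(R)$, and let $w=u-v$. The left side of
\eqref{keyineq} is now $|(\partial_t+u\cdot\nabla)\Delta_jw|$. So
\eqref{transport}, Young's inequality, Lemma \ref{embed} and \eqref{bound} give
\begin{equation}\label{block}
\|\Delta_jw(t)\|_p\leq C_1\|w(0)\|_p+C_1R\int_0^t\|w\|_p\,dt'.
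\end{equation}
We use this for $0\leq j<N$. For $j\geq N$ we use instead
$\|\Delta_jw\|_p\leq4R2^{-j}$, which follows from \eqref{basic} and
\eqref{bound}. Summing over $j$,
\[
\|w(t)\|_p\leq C_1N\|w(0)\|_p+8R2^{-N}+C_1RN\int_0^t\|w\|_p\,dt'.
\]
Since $C_1RT\leq1/4$, Gronwall's inequality shows that for every $N\geq1$,
\begin{equation}\label{stab}
\|w\|_{L^\infty_TL^p}\leq\big(C_1N\|w(0)\|_p+8R2^{-N}\big)e^{N/4}.
\end{equation}
As $e^{1/4}<2$, letting $N\to\infty$ proves uniqueness. Choosing first $N$ large
and then $\|w(0)\|_p$ small, we also see that solutions whose data lie in $D(R)$
and converge in $L^p$ form a Cauchy sequence in $C([0,T];L^p)$.

\smallskip
{\it Step 3. Convergence in $F$.}
Let $u^n$ be solutions on $[0,T]$ whose data $u_0^n\in D(R)$ converge in $F$ to
$u_0$. We claim that $u^n$ converges in $C([0,T];F)$ to a solution with datum
$u_0$. Put
\[
\varepsilon_N=\sup_n\tau_N(u^n_0),\qquad
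\theta_N=\sup_n\sup_{t\leq T}\tau_N(u^n(t))\leq2R.
\]
We have $\tau_N(u_0^n)\leq\tau_N(u_0)+\|u_0^n-u_0\|_F$, and $\tau_N(u_0^n)\to0$
for each fixed $n$. Hence $\varepsilon_N\to0$. By \eqref{half},
$\theta_N\leq\varepsilon_N+\frac12\theta_{N-3}$, so the limit of the
nonincreasing sequence $\theta_N$ is zero. Now \eqref{basic} gives
\[
\|u^n-u^k\|_{L^\infty_TF}\leq C2^{Ns}\|u^n-u^k\|_{L^\infty_TL^p}+2\theta_N.
\]
Let $n,k\to\infty$, using Step 2, and then let $N\to\infty$. It follows that
$u^n$ converges in $C([0,T];F)$ to some divergence free $u$. By Lemma
\ref{embed}, $u^n\otimes u^n\to u\otimes u$ in $C([0,T];L^p)$, so $u$ satisfies
\eqref{proj}. This proves the claim. In view of uniqueness, (2) follows as soon
as existence is known.

\smallskip
{\it Step 4. Existence.}
First let $u_0\in D(R)\cap H^\infty$, and let $u$ be the smooth solution on
$[0,T^*)$ given by Proposition \ref{smooth}. For every $m$, Leibniz's rule shows
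that $u\otimes u$ is continuous in time with values in
$W^{m,1}\cap W^{m,\infty}\subset W^{m,p}$. By Lemma \ref{kernel} and Bernstein's
inequality,
\[
\|\Delta_j\PP\Div G\|_p\leq C_m2^{j(1-m)}\|G\|_{W^{m,p}},
\]
so $\PP\Div$ is bounded from $W^{m,p}$ to $F$ when $m>s+1$. Thus \eqref{proj}
shows that $u\in C([0,T^*);F)$. If $T^*\leq T$, then \eqref{bound} and Lemma
\ref{embed} would bound $\|u\|_{\Lip}$ on $[0,T^*)$, contrary to Proposition
\ref{smooth}. Hence $u\in C([0,T];F)$.

By Step 3, it remains to approximate an arbitrary $u_0\in D(R)$ in $F$ by
divergence free fields $f\in F\cap H^\infty$; multiplying $f$ by
$R/\max(R,\|f\|_F)$ then puts it in $D(R)$. The operator $\Delta_j(1-S_n)$
vanishes for $j<n$ and equals $\Delta_j$ for $j>n+1$. Therefore
\[
\|u_0-S_nu_0\|_F\leq C\tau_n(u_0)\to0.
\]
If $p=1$, then $S_nu_0\in H^\infty$ and we are done. If $p>1$, then
$S_{-n}u_0\to0$ in $L^p$ (by Young's inequality on $L^1\cap L^p$, and density),
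hence also in $F$. Thus $A_nu_0\to u_0$ in $F$, where $A_n=(S_n-S_{-n})\PP$. The
operator $A_n$ has a Schwartz kernel, so it is bounded from $L^p$ to $F$ and
maps $L^1$ into $H^\infty$. The divergence free fields
$A_n(\mathbf 1_{\{|x|<\lambda\}}u_0)$ therefore belong to $F\cap H^\infty$ and
tend to $A_nu_0$ in $F$ as $\lambda\to\infty$. The proof is complete.
\end{proof}

\appendix

\section{Local Cauchy theory for smooth data}

The following statement is classical, see \cite{Ka72} and
\cite[Chapter 3]{MaBe02}. We include the usual Galerkin argument, with
Proposition \ref{comm} supplying the energy estimate.

\begin{prop}\label{smooth}
Let $u_0\in H^\infty$ be divergence free. There are $T^*\in(0,\infty]$ and a
divergence free solution $u$ of \eqref{proj}, belonging to $C([0,T^*);H^m)$ for
all $m$, such that $\sup_{t<T^*}\|u(t)\|_{\Lip}=\infty$ if $T^*<\infty$.
\end{prop}

\begin{proof}
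Let $\Pi_n$ be the orthogonal projection of $L^2$ onto the functions with
spectrum in $\{|\xi|\leq n\}$. The problem
\[
\partial_tu^n+\Pi_n\PP\Div(u^n\otimes u^n)=0,\qquad u^n(0)=\Pi_nu_0,
\]
is an ordinary differential equation, with a bounded quadratic right side, in
the space of divergence free fields in the range of $\Pi_n$. Fix an integer
$m_0>1+d/2$, and for $m\geq m_0$ give $H^m$ the equivalent norm of $F^m_{2,2}$.
Since $u^n\cdot\nabla$ is skew-symmetric,
\[
\frac12\frac d{dt}\|\Delta_ju^n\|_2^2=-\langle E_j(u^n),\Delta_ju^n\rangle.
\]
Proposition \ref{comm} with $(s,p,q)=(m,2,2)$ and $N=0$ then gives
\begin{equation}\label{energy}
\frac d{dt}\|u^n\|_{H^m}^2\leq C_m\|u^n\|_{\Lip}\|u^n\|_{H^m}^2.
\end{equation}
The same computation applies to smooth solutions of \eqref{proj}. Taking $m=m_0$
in \eqref{energy}, we see that the $u^n$ exist and are uniformly bounded in
$H^{m_0}$ on $[0,T_0]$, where $T_0=c_0/(1+\|u_0\|_{H^{m_0}})$ and $c_0>0$ is a
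constant. Then \eqref{energy} bounds them there in every $H^m$.

In particular $\partial_tu^n+\PP\Div(u^n\otimes u^n)=O(1/n)$ in $L^2$, and the
$L^2$ energy estimate for the difference is
\[
\frac d{dt}\|u^n-u^k\|_2\leq\|\nabla u^k\|_\infty\|u^n-u^k\|_2+O(1/n+1/k).
\]
So $u^n$ converges in $C([0,T_0];L^2)$, and by interpolation in every
$C([0,T_0];H^m)$. The limit solves \eqref{proj}.

Repeat the construction from time $T_0$, and so on, and let $T^*$ be the sum of
the time steps. If $T^*<\infty$ and $\|u\|_{\Lip}$ were bounded on $[0,T^*)$,
then \eqref{energy} would bound $\|u\|_{H^{m_0}}$ there. The time steps would be
bounded below, contradicting $T^*<\infty$.
\end{proof}

\end{document}
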